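\documentclass[a4paper,11pt]{article}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

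\title{Monotonicity and Oscillations for the Magnetic Laplacian\\
at High Flux: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a planar domain carrying a magnetic field of strength $b$ in an
inner region and $\sigma(b)$ around it. Giacomelli, Kachmar and Sundqvist
described, in four scaling regimes, whether the Neumann ground state energy is
monotone for large $b$. We give a short proof of their classification.

For a fixed outer field, we rule out monotonicity by making the flux complex.
For a growing outer field, we use area-preserving boundary coordinates, in which
monotonicity for non-circular domains follows by dilating the ground state. No
Agmon weights, magnetic step operators or previously known two-dimensional
eigenvalue asymptotics are used.
\end{abstract}

\tableofcontents

\section{Introduction}

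In the Little--Parks experiment~\cite{LP}, the transition temperature of a
superconductor oscillates with the applied flux. The corresponding spectral
question is whether the ground state energy of the Neumann magnetic Laplacian
increases with the field. For a uniform field it eventually does~\cite{FH}, and
in a disk it does so at every field strength~\cite{LS}. It need not do so for
radial fields in a disk~\cite{FS}, and it does not for a field confined to an
inner region~\cite{KS}.

Giacomelli, Kachmar and Sundqvist~\cite{GKS} studied a family of fields that
connects these situations. Let $U,V\subset\R^2$ be smooth, bounded, simply
connected domains with $\overline V\subset U$, put $W=U\setminus\overline V$,
and let $\lambda_1(b)$ be the Neumann ground state energy in $U$ for the field
\[
  B=b\,\mathbf 1_V+\sigma(b)\,\mathbf 1_W .
\]
In their terminology, $\lambda_1$ is \emph{strongly diamagnetic} if it increases
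on some half-line $(b_0,\infty)$, and \emph{strongly non-diamagnetic} if it is
monotone on no such half-line. Their main result says which alternative holds
when $\sigma(b)$ is a constant, a power of $b$, or a multiple of $b$. The proof
draws on the curvature asymptotics for uniform fields~\cite{HM,FH-b}, normal and
tangential Agmon estimates, the radial analysis of~\cite{FS}, the theory of
magnetic steps~\cite{AK}, and the flux theorem of~\cite{HHOO}.

We prove the whole classification without these results. Besides textbook
analysis, we need only the properties of the one-dimensional de~Gennes operator
listed in Appendix~\ref{app:dG}. The arguments are as follows.
\begin{itemize}
\item[(i)] \emph{Perfect oscillatory regime.} If $\lambda_1$ were monotone, its
limit would be an eigenvalue in $W$ for every real flux, hence for every complex
flux. One integration by parts excludes this.
\item[(ii)] \emph{Subcritical and critical regimes.} In area-preserving
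coordinates the potential near the boundary is exactly the Landau potential. One
model computation then gives both the expansion for the disk and the
localization for other domains. For the latter, a dilated ground state is a
trial state for a weaker field, and it has lower energy.
\item[(iii)] \emph{Supercritical regime.} Cutting off the ground state gives
$\lambda_1(b)=b+\Oh(b^{-\infty})$. Here we follow the outline of~\cite{GKS}, but
need no analysis at the interface.
\end{itemize}

Several of the ideas are borrowed. The compactness step in (i) is a shortened
form of that in~\cite{KS,GKS}. Complex flux is the method of Thomas~\cite{T} for
periodic operators, and its combination with the factorization of the Pauli
operator is due to Birman and Suslina~\cite{BiSu}; see~\cite{SW,SS} for
waveguides. Cutting the boundary where the curvature is not maximal, and deducing
monotonicity from finite differences, come from Fournais and Helffer~\cite{FH}.
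The trial states and the model computation are of the type used
in~\cite{BeSt,HM,FH,FS}. Coordinates that straighten the magnetic two-form are
familiar from the theory of magnetic wells~\cite{RV}, and a dilation identity for
the radial equation in the disk is used in~\cite{LS}.

Section~\ref{sec:setup} contains the common tools and Section~\ref{sec:main} the
statements. The proofs occupy Sections~\ref{sec:osc}--\ref{sec:super}, and the
model operators are treated in Appendix~\ref{app}.

\section{The setup}\label{sec:setup}

Throughout, $\sigma(b)$ is one of $a$, $ab$ and $b^\varrho$, with $a\in\R$ and
$\varrho>0$ fixed. Choose real vector fields
$\Fb_V,\Fb_W\in H^1(U)\cap C(\overline U)$ with $\curl\Fb_V=\mathbf 1_V$ and
$\curl\Fb_W=\mathbf 1_W$, and put
\[
  \Ab_b=b\Fb_V+\sigma(b)\Fb_W,\qquad
  q_b[v]=\norm{(-\ii\nabla-\Ab_b)v}^2,\qquad
  \Phi=\frac{b\abs V+\sigma(b)\abs W}{2\pi}.
\]
Then $\lambda_1(b)$ is the minimum of $q_b$ over $L^2$-normalized $v\in H^1(U)$.
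It is continuous in $b$, and we denote a minimizer by $u_b$. On an annular
region, two potentials are gauge equivalent if their curls agree and their
circulations agree modulo $2\pi$. We also use the standard relations
\begin{align}
  q_b[v]&\ge\pm\int_U B\abs v^2\dd x,
  && v\in H^1_0(U),\label{eq:comm}\\
  q_b[\chi u_b]&=\lambda_1(b)\norm{\chi u_b}^2+\norm{u_b\nabla\chi}^2,
  &&\chi\in C^\infty(\overline U;\R).\label{eq:ims}
\end{align}
The first follows by expanding $\norm{(\Pi_1\pm\ii\Pi_2)v}^2\ge0$, where
$\Pi=-\ii\nabla-\Ab_b$. The second follows by testing the eigenvalue equation
against $\chi^2u_b$.

\subsection{Localization and a criterion for monotonicity}

We call a point of $\overline U$ \emph{forbidden} if there are a relatively open
neighborhood $\Omega\subset\overline U$ of it and $\delta>0$ such that, for all
large $b$,
\[
  q_b[v]\ge\bigl(\lambda_1(b)+b^\delta\bigr)\norm v^2
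  \quad\text{for all $v\in H^1(U)$ with }\supp v\subset\Omega .
\]

\begin{lemma}\label{lem:loc}
If $K$ is a compact set of forbidden points, then
$\norm{u_b}_{L^2(K)}=\Oh(b^{-\infty})$. If $\chi\in C^\infty(\overline U;\R)$ and
$\supp(1-\chi)$ consists of forbidden points, then
\[
  q_b[\chi u_b]/\norm{\chi u_b}^2=\lambda_1(b)+\Oh(b^{-\infty}).
\]
\end{lemma}

\begin{proof}
By compactness we may assume that $K$ lies in a single $\Omega$. Take cut-offs
$\chi_1,\chi_2,\dots$ supported in $\Omega$, with $\chi_1=1$ on $K$ and
$\chi_{j+1}=1$ on $\supp\chi_j$. By~\eqref{eq:ims},
$b^\delta\norm{\chi_ju_b}^2\le C_j\norm{\chi_{j+1}u_b}^2$. Iterating gives the
first claim. The second follows from the first and~\eqref{eq:ims}.
\end{proof}

\begin{lemma}\label{lem:mono}
There are $C_*>0$ and $N\ge0$, with $N=0$ if $\sigma(b)=ab$, such that the
following holds. If for every large $b$ there is $\varepsilon\in(0,1]$ with
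\[
  \lambda_1(b+\varepsilon)-\lambda_1(b)>C_*b^N\varepsilon^2,
\]
then $\lambda_1$ is strictly increasing for large $b$.
\end{lemma}

\begin{proof}
The smooth function $f(\varepsilon)=q_{b+\varepsilon}[u_b]$ satisfies
$f(\varepsilon)\ge\lambda_1(b+\varepsilon)$, with equality at $\varepsilon=0$.
With primes denoting derivatives in the parameter,
\[
  f''(\varepsilon)=2\norm{\Ab'_{b+\varepsilon}u_b}^2
  -2\re\ip{\Ab''_{b+\varepsilon}u_b,(-\ii\nabla-\Ab_{b+\varepsilon})u_b}.
\]
Since $\lambda_1(b)\le\norm{\Ab_b}_\infty^2$, we have $f''\le2C_*b^N$ on $[0,1]$
for $b\ge1$ and suitable $C_*,N$. We can take $N=0$ if $\Ab_b$ is linear in $b$.
The hypothesis and Taylor's formula now force $f'(0)>0$. Hence
$\lambda_1(b-\varepsilon)\le f(-\varepsilon)<\lambda_1(b)$ for all small
$\varepsilon>0$. So on any interval $[b_1,b_2]$ with $b_1$ large, the continuous
function $\lambda_1$ attains its minimum only at $b_1$.
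\end{proof}

\subsection{Area-preserving coordinates}\label{sec:coord}

Let $\Gamma$ be $\partial U$ or $\partial V$, with counterclockwise arc length
$s$ and curvature $\kappa(s)$. Let $t$ be the signed distance to $\Gamma$,
positive on the inner side. Near $\Gamma$ we use the coordinates $s$ and
\[
  y=t-\tfrac12\kappa(s)t^2 .
\]
The metric is $(1-\kappa t)^2\dd s^2+\dd t^2$, and $(1-\kappa t)^2=1-2\kappa y$.
Since $\dd y=(1-\kappa t)\dd t-\frac12\kappa't^2\dd s$, the area element is
$\dd s\dd y$. As $B$ is constant on each side of $\Gamma$, the potential $\Ab_b$
is gauge equivalent near $\Gamma$ to $(\gamma-By)\dd s$, where
$\gamma\abs\Gamma$ is its circulation along $\Gamma$. In this gauge, for $v$
supported near $\Gamma$,
\begin{equation}\label{eq:form}
  q_b[v]=\iint G(s,y)\bigl[(-\ii\partial_s-\gamma+By)v,\,-\ii\partial_yv\bigr]
  \dd s\dd y,
\end{equation}
where
\[
  G(s,y)[z_1,z_2]=\frac{\abs{z_1-\frac12\kappa't^2z_2}^2}{1-2\kappa y}
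  +(1-2\kappa y)\abs{z_2}^2 .
\]
The matrix of $G$ is smooth, independent of $b$, and satisfies
\begin{equation}\label{eq:G}
  G(s,y)=\diag\bigl(1+2\kappa(s)y,\,1-2\kappa(s)y\bigr)+\Oh(y^2).
\end{equation}
In particular $G\ge1-Cd$ for $\abs y<d$, with $C$ independent of the small width
$d$. If we replace $G$ by the identity and expand in Fourier series in $s$, each
side of $\Gamma$ contributes a sum of rescaled de~Gennes forms. By the definition
of $\Theta_0$ (Appendix~\ref{app:dG}),
\begin{equation}\label{eq:rough}
  q_b[v]\ge(1-Cd)\,\Theta_0\int_U\abs B\abs v^2\dd x
  \quad\text{if }v\in H^1(U),\ \supp v\subset\{\abs y<d\}.
\end{equation}

\section{Main results}\label{sec:main}

The following four statements are Theorems~3.1--3.4 of~\cite{GKS}. The constants
$\Theta_0$ and $\varphi_0(0)$ are defined in Appendix~\ref{app:dG}.

\begin{theorem}[Perfect oscillatory regime]\label{thm:osc}
Let $\sigma(b)=a\in\R$. Then $\lambda_1$ is strongly non-diamagnetic.
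\end{theorem}

\begin{theorem}[Subcritical regime]\label{thm:sub}
Let $\sigma(b)=b^\varrho$ with $0<\varrho<1$. Then $\lambda_1$ is strongly
non-diamagnetic if $U$ is a disk, and strongly diamagnetic otherwise.
\end{theorem}

\begin{theorem}[Critical regime]\label{thm:crit}
Let $\sigma(b)=ab$ with $a\ne0$.
\begin{enumerate}
\item Let $-1<a\le\Theta_0^{-1}$, let $U$ be a disk of radius $R$, and put
\begin{equation}\label{eq:threshold}
  \Phi_0=\frac{\abs V+a\abs W}{2\pi},\qquad
  \Phi_*=\frac{\abs aR^2\sqrt{\Theta_0}}{\varphi_0(0)^2}.
\end{equation}
Then $\lambda_1$ is strongly diamagnetic if $\Phi_0<\Phi_*$, and strongly
non-diamagnetic if $\Phi_0>\Phi_*$.
\item If $-1<a\le\Theta_0^{-1}$ and $U$ is not a disk, $\lambda_1$ is strongly
diamagnetic.
\item If $a>\Theta_0^{-1}$, $\lambda_1$ is strongly diamagnetic for every $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Supercritical regime]\label{thm:super}
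Let $\sigma(b)=b^\varrho$ with $\varrho>1$. Then $\lambda_1$ is strongly
diamagnetic.
\end{theorem}

\begin{remark}[Comparison with~\cite{GKS}]
The statement of \cite[Theorem~3.3]{GKS} has $a$ in place of $\abs a$ in the
threshold. This is a misprint, as the proof there has $\abs a$. The endpoint
$a=\Theta_0^{-1}$ is not covered in~\cite{GKS} and costs nothing here.

For Theorem~\ref{thm:osc}, the argument in~\cite{GKS} takes the non-constancy of
a limiting eigenvalue from~\cite{HHOO}. That paper assumes that the field
vanishes in the domain, which corresponds to $a=0$. Lemma~\ref{lem:thomas} below
supplies the non-constancy for every $a$.
\end{remark}

\section{The perfect oscillatory regime}\label{sec:osc}

\subsection{The problem in the outer domain}

Let $\sigma(b)=a$. The smooth doubly connected domain $W$ is conformally
equivalent to a round annulus, by a map that extends to a diffeomorphism of the
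closures. We may therefore identify $W$ conformally with a cylinder
$Z=(\R/2\pi\Z)\times(0,\ell)$. In this section $(s,t)$ are the coordinates on
$Z$, with $t=0$ on $\partial U$ and $t=\ell$ on $\partial V$, and we write
$\dd x=J\dd s\dd t$. Let $\phi\in C^\infty(\overline Z;\R)$ solve $\Delta\phi=aJ$
with $\phi=0$ on $\partial Z$, and put
\[
  X=-\ii\partial_s-\alpha+\partial_t\phi,\qquad Y=-\ii\partial_t-\partial_s\phi .
\]
The potential $(\alpha-\partial_t\phi)\dd s+\partial_s\phi\dd t$ has the same
curl as $\Ab_b$. Comparing circulations along $\partial V$, we find a constant
$\alpha_0$ such that the two are gauge equivalent in $W$ whenever
\begin{equation}\label{eq:alpha}
  \alpha\in\alpha_0+b\abs V/2\pi+\Z .
\end{equation}
The magnetic energy in $W$ then becomes
$\norm{Xw}_{L^2(Z)}^2+\norm{Yw}_{L^2(Z)}^2$. Since $\partial_s\phi=0$ on
$\partial Z$, the eigenvalue problem in $W$ with a Dirichlet condition on
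$\partial V$ reads
\begin{equation}\label{eq:outer}
  (X^2+Y^2)w=\Lambda Jw,\qquad \partial_tw|_{t=0}=0,\qquad w|_{t=\ell}=0 .
\end{equation}
Its solutions are smooth on $\overline Z$, by elliptic regularity.

\begin{lemma}\label{lem:thomas}
There is no $\Lambda\in\R$ such that~\eqref{eq:outer} has a non-zero solution for
every $\alpha\in\R$.
\end{lemma}

\begin{proof}
Suppose there is. Write $X^2+Y^2-\Lambda J=-\Delta+T(\alpha)$, where $T(\alpha)$
has order one and is polynomial in $\alpha$. With the boundary conditions
in~\eqref{eq:outer}, $T(\alpha)(-\Delta)^{-1}$ is an entire family of compact
operators on $L^2(Z)$. By the analytic Fredholm theorem
\cite[Theorem~VI.14]{RS}, the set of $\alpha$ for which it has the eigenvalue
$-1$ is either discrete or all of $\mathbb C$. Thus~\eqref{eq:outer} has a
solution $w\ne0$ for $\alpha=\frac12+\ii\tau$ and every $\tau\in\R$.

Let $S=-\ii\partial_s-\frac12$ and $v_\pm=\ee^{\pm\phi}(X\mp\ii Y)w$. From
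\[
  X\pm\ii Y=\ee^{\mp\phi}(S-\ii\tau\pm\partial_t)\ee^{\pm\phi},
  \qquad [X,Y]=\ii aJ,
\]
we obtain
\[
  (S-\ii\tau\pm\partial_t)v_\pm=(\Lambda\pm a)J\ee^{\pm\phi}w .
\]
Take the real part of the inner product with $Sv_\pm$ in $L^2(Z)$. Since $S$ is
symmetric on each circle $t=\text{const}$, the term containing $\tau$ drops out:
\[
  \norm{Sv_\pm}^2\pm\frac12
  \Bigl[\int_0^{2\pi}\overline{v_\pm}\,Sv_\pm\dd s\Bigr]_{t=0}^{t=\ell}
  \le C\norm w\norm{Sv_\pm}.
\]
Here and below $C$ is independent of $\tau$. At $t=0$ we have $Yw=0$, so
$v_+=v_-$. At $t=\ell$ we have $Xw=0$, so $v_+=-v_-$. The boundary terms
therefore cancel when the two inequalities are added, and
$\norm{Sv_\pm}\le C\norm w$. The spectrum of $S$ is $\Z+\frac12$, so also
$\norm{v_\pm}\le C\norm w$. Finally, $X+\ii\tau$ is symmetric, whence
\[
  \abs\tau\norm w\le\norm{Xw}
  =\tfrac12\norm{\ee^{-\phi}v_++\ee^{\phi}v_-}\le C\norm w .
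\]
This is false for large $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:osc}}

Taking $\alpha\in[0,1)$ in~\eqref{eq:alpha} and a fixed trial state in
$C_c^\infty(Z)$, we see that $\lambda_1$ is bounded. By~\eqref{eq:comm}, every
point of $V$ is then forbidden. Suppose that $\lambda_1$ is monotone on a
half-line, so that $\lambda_1(b)\to\Lambda\in\R$ as $b\to+\infty$.

Fix any $\alpha\in\R$ and choose $b_k\to+\infty$ satisfying~\eqref{eq:alpha}. Let
$w_k$ be $u_{b_k}|_W$ in the corresponding gauge. The operators $X,Y$ do not
depend on $k$, so $(w_k)$ is bounded in $H^1(Z)$. By the diamagnetic inequality
$\abs{\nabla\abs u}\le\abs{(-\ii\nabla-\Ab_b)u}$, the sequence $(\abs{u_{b_k}})$
is bounded in $H^1(U)$. Along a subsequence, $w_k\to w$ and $\abs{u_{b_k}}\to f$,
weakly in $H^1$ and strongly in $L^2$.

We have $\norm f=1$, $f=\abs w$ in $W$, and $f=0$ in $V$ by Lemma~\ref{lem:loc}.
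Hence $w\ne0$, and since $f\in H^1(U)$, the trace of $w$ on $\partial V$
vanishes. Any $\psi\in H^1(Z)$ vanishing at $t=\ell$ extends by zero to $V$, so
the eigenvalue equation for $u_{b_k}$ gives
\[
  \ip{Xw_k,X\psi}+\ip{Yw_k,Y\psi}=\lambda_1(b_k)\ip{Jw_k,\psi}.
\]
In the limit, $w$ solves~\eqref{eq:outer}. As $\alpha$ was arbitrary, this
contradicts Lemma~\ref{lem:thomas}.\qed

\section{The subcritical and critical regimes}\label{sec:boundary}

In this section either $\sigma(b)=b^\varrho$ with $0<\varrho<1$, or
$\sigma(b)=ab$ with $-1<a\le\Theta_0^{-1}$ and $a\ne0$. To treat both at once, we
set $a=0$ in the first case and $\varrho=1$ in the second. We write
\[
  \beta=\abs{\sigma(b)},\qquad\Psi=\sgn(\sigma)\,\Phi,\qquad
  2\pi R=\abs{\partial U}.
\]
Near $\partial U$, after complex conjugation if $\sigma<0$, the tangential
operator in~\eqref{eq:form} is $-\ii\partial_s-\Psi/R+\beta y$. The maximum
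$\kappa_{\max}$ of the curvature of $\partial U$ is positive, since
$\int\kappa\dd s=2\pi$. The positive constants $I_1,I_2,c_1,c_2$ are defined in
Appendix~\ref{app:dG}.

\subsection{Localization of the ground state}

\begin{proposition}\label{prop:forbidden}
All points of $U$, and all points of $\partial U$ at which
$\kappa<\kappa_{\max}$, are forbidden.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Upper bound).} Consider near $\partial U$ the trial state
\[
  v=\chi(s)\eta(y)\,\ee^{\ii(\Psi/R-\xi_0\beta^{1/2})s}\,
  \beta^{1/4}\varphi_0(\beta^{1/2}y).
\]
Here $\chi$ is smooth, real and supported in a short arc, $\int\chi^2\dd s=1$,
and $\eta$ is a cut-off equal to $1$ near $0$. Then
$\norm v^2=1+\Oh(\beta^{-\infty})$, and \eqref{eq:form} and~\eqref{eq:G} give
\[
  q_b[v]=\Theta_0\beta-2(I_1-I_2)\beta^{1/2}\int\kappa\chi^2\dd s+\Oh(1).
\]
Recall that $c_1=2(I_1-I_2)$. Placing the arc at a maximum of $\kappa$, we get,
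for every $k<\kappa_{\max}$,
\begin{equation}\label{eq:upper}
  \lambda_1(b)\le\Theta_0\beta-c_1k\beta^{1/2}\quad\text{for large }b .
\end{equation}

\textbf{Step 2 (Interior points).} By~\eqref{eq:upper} with $k>0$, it suffices to
show that $q_b[v]\ge\Theta_0\beta\norm v^2$ for $v$ supported near the given
point. Since $\abs B\ge\Theta_0\beta$ for $b\ge1$, this follows
from~\eqref{eq:comm} wherever $B$ does not change sign. There remain the points
of $\partial V$ when $-1<a<0$. For these, let $m_V$ and $m_W$ be the integrals of
$\abs v^2$ over $V$ and $W$. By \eqref{eq:rough} and~\eqref{eq:comm},
\[
  q_b[v]\ge(1-Cd)\Theta_0b\,(m_V+\abs am_W),\qquad
  q_b[v]\ge b\,(\abs am_W-m_V).
\]
Add these with weights $1-\theta$ and $\theta$. As $d\to0$, the coefficients of
$bm_V$ and $bm_W$ tend to $(1-\theta)\Theta_0-\theta$ and
$\abs a((1-\theta)\Theta_0+\theta)$. Both exceed $\abs a\Theta_0$ for a small
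fixed $\theta>0$, because $\abs a<1$ and $\Theta_0<1$. A small $d$ thus gives the
required bound.

\textbf{Step 3 (Boundary points).} Let $\kappa(s_0)=k_0<\kappa_{\max}$ and
$\delta>0$. By~\eqref{eq:G}, in a neighborhood of $(s_0,0)$ in $\overline U$,
\[
  G(s,y)\ge\diag\bigl(1+(2k_0-\delta)y,\,1-(2k_0+\delta)y\bigr).
\]
The right-hand side is independent of $s$, so Lemma~\ref{lem:model} applies. For
$v$ supported near $(s_0,0)$ it gives
\[
  q_b[v]\ge\Bigl(\Theta_0\beta-\bigl(c_1k_0+\delta(I_1+I_2)\bigr)\beta^{1/2}
  -C\Bigr)\norm v^2 .
\]
Choose $k\in(k_0,\kappa_{\max})$ and $\delta$ with
$\delta(I_1+I_2)<c_1(k-k_0)$, and compare with~\eqref{eq:upper}.
\end{proof}

\subsection{Domains other than a disk}

\begin{proof}[Proof of Theorem~\ref{thm:sub} for non-disks and of
Theorem~\ref{thm:crit}(2)]
The curvature is not constant, so we can choose the origin of $s$ such that
$\kappa(\pm\pi R)<\kappa_{\max}$. On the rectangle
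$\mathcal R=\{\abs s<\pi R,\ 0\le y<d\}$, the gauge factor $\ee^{\ii\Psi s/R}$
removes the flux, and $q_b$ becomes
\[
  Q_\beta[w]=\iint G(s,y)\bigl[(-\ii\partial_s+\beta y)w,\,
  -\ii\partial_yw\bigr]\dd s\dd y .
\]
For $\theta\ge1$ put $w_\theta(s,y)=\theta^{-1}w(s/\theta,y/\theta)$, which has
the same norm as $w$. Since $G(s,0)$ is the identity,
$s\partial_sG+y\partial_yG=\Oh(y)$ on $\mathcal R$. Hence, if $w$ and $w_\theta$
are supported in $\mathcal R$,
\begin{equation}\label{eq:dilation}
\begin{aligned}
  Q_{\beta/\theta^2}[w_\theta]
  &=\theta^{-2}\iint G(\theta s,\theta y)\bigl[(-\ii\partial_s+\beta y)w,\,
  -\ii\partial_yw\bigr]\dd s\dd y\\
  &\le\theta^{-2}\bigl(1+Cd(\theta-1)\bigr)Q_\beta[w]
  \le\theta^{-1}Q_\beta[w],
\end{aligned}
\end{equation}
where we have fixed $d$ so small that $Cd\le\frac12$, both here and
in~\eqref{eq:rough}.

Let $\chi$ be a cut-off with compact support in $\mathcal R$, equal to $1$ near
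the boundary points of maximal curvature. Let $w$ be $\chi u_b/\norm{\chi u_b}$
in the present gauge. By Proposition~\ref{prop:forbidden} and
Lemma~\ref{lem:loc}, $Q_\beta[w]=\lambda_1(b)+\Oh(b^{-\infty})$. In particular
$\lambda_1(b)\ge1$ for large $b$, by~\eqref{eq:rough}.

For $b'\in[b-1,b]$ take $\theta=(b/b')^{\varrho/2}$, so that
$\beta/\theta^2=\abs{\sigma(b')}$. As $\theta\to1$ when $b\to+\infty$, the
function $w_\theta$ is supported in $\mathcal R$ for large $b$. It is thus a
trial state for $\lambda_1(b')$, and~\eqref{eq:dilation} yields
\[
  \lambda_1(b')\le(b'/b)^{\varrho/2}\lambda_1(b)+\Oh(b^{-\infty})
  \le\lambda_1(b)-\frac{\varrho(b-b')}{2b}+\Oh(b^{-\infty}).
\]
Consequently
$\lambda_1(b+\varepsilon)-\lambda_1(b)\ge\varrho\varepsilon/(2b+2)-\Oh(b^{-\infty})$,
uniformly in $\varepsilon\in(0,1]$. Lemma~\ref{lem:mono} applies with
$\varepsilon=b^{-N-2}$.
\end{proof}

\subsection{The disk}

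\begin{proof}[Proof of Theorem~\ref{thm:sub} for disks and of
Theorem~\ref{thm:crit}(1)]
Now $G=\diag(1/p,p)$ exactly, with $p(y)=1-2y/R$. Let $E$ be the corresponding
eigenvalue in Lemma~\ref{lem:model}. Extension by zero gives $\lambda_1(b)\le E$,
while Proposition~\ref{prop:forbidden} and Lemma~\ref{lem:loc} give
$E\le\lambda_1(b)+\Oh(b^{-\infty})$. Therefore
\[
  \lambda_1(b)=\Theta_0\beta-\frac{c_1}R\beta^{1/2}
  +\frac{c_2}{R^2}\,g(\omega(b))+C_1+o(1),
\]
where $g=\dist(\cdot,\Z)^2$ and $\omega(b)=\Psi-R\xi_0\beta^{1/2}-C_0$. Note that
$g$ is $1$-Lipschitz.

Define $\Phi_0$ and $\Phi_*$ by~\eqref{eq:threshold}, so that
$\abs a\Theta_0=c_2\Phi_*/R^2$. The derivatives of $\beta$, $\beta^{1/2}$ and
$\omega$ with respect to $b$ tend to $\abs a$, $0$ and $\pm\Phi_0$, where
$\pm$ is the sign of $\sigma$. For fixed $\varepsilon>0$ it follows that
\begin{equation}\label{eq:increment}
  \lambda_1(b+\varepsilon)-\lambda_1(b)=\frac{c_2}{R^2}
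  \Bigl[\Phi_*\varepsilon+g(\omega(b)\pm\Phi_0\varepsilon)-g(\omega(b))\Bigr]
  +o(1).
\end{equation}

Suppose that $\Phi_0>\Phi_*$. This includes the subcritical regime, where
$\Phi_*=0$. Since $\abs{\omega(b)}\to\infty$, there are arbitrarily large $b$
with $\omega(b)\in\Z+\frac12$. For these $b$ and a small fixed $\varepsilon$, the
bracket in~\eqref{eq:increment} equals
$(\Phi_*-\Phi_0)\varepsilon+\Phi_0^2\varepsilon^2<0$. As also
$\lambda_1(b)\to+\infty$, the function $\lambda_1$ is monotone on no half-line.

Suppose that $\Phi_0<\Phi_*$. From
$\varphi_0(0)^2\le2\norm{\varphi_0}\norm{\varphi_0'}\le2\sqrt{\Theta_0}$ we get
$\Phi_0>-\abs aR^2/2\ge-\Phi_*$, so $\abs{\Phi_0}<\Phi_*$. The bracket
in~\eqref{eq:increment} is at least $(\Phi_*-\abs{\Phi_0})\varepsilon$, and
Lemma~\ref{lem:mono} applies with $N=0$ and a small fixed $\varepsilon$.
\end{proof}

\section{The supercritical regime}\label{sec:super}

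The same argument covers the critical regime with $a>\Theta_0^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:super} and of Theorem~\ref{thm:crit}(3)]
In both cases there is $c>0$ such that $\Theta_0\sigma(b)\ge(1+c)b$ for large
$b$. In the symmetric gauge about a point $x_0\in V$, the Gaussian
$\ee^{-b\abs{x-x_0}^2/4}$ solves the eigenvalue equation near $x_0$ with
eigenvalue $b$. Multiplying it by a fixed cut-off and computing as
in~\eqref{eq:ims}, we get $\lambda_1(b)\le b+\Oh(b^{-\infty})$.

By~\eqref{eq:rough} with $d$ small, all points in a collar of $\partial U$ are
then forbidden. So Lemma~\ref{lem:loc} applies to some $\chi\in C_c^\infty(U)$.
Since $B\ge b$, we have $q_b[\chi u_b]\ge b\norm{\chi u_b}^2$
by~\eqref{eq:comm}. Thus $\lambda_1(b)=b+\Oh(b^{-\infty})$, and
Lemma~\ref{lem:mono} applies with $\varepsilon=b^{-N-1}$.
\end{proof}

\appendix
\section{Model operators}\label{app}

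\subsection{The de Gennes model}\label{app:dG}

Let $\mu_1(\xi)<\mu_2(\xi)<\dots$ be the eigenvalues of
$-\partial_\tau^2+(\tau-\xi)^2$ in $L^2(\R_+)$ with the Neumann condition. The
following facts are classical; see \cite[Section~3.2]{FH-b}.
\begin{itemize}
\item The $\mu_j$ are smooth. The function $\mu_1$ decreases strictly up to a
point $\xi_0>0$ and increases strictly thereafter, and
$\Theta_0\coloneqq\mu_1(\xi_0)=\xi_0^2<1$.
\item Let $L_0$ be the operator at $\xi=\xi_0$ and $\varphi_0$ its positive
normalized ground state. Then $\varphi_0$ lies in the Schwartz space
$\mathcal S$ of $[0,\infty)$. If $F\in\mathcal S$ is orthogonal to $\varphi_0$,
then $(L_0-\Theta_0)f=F$ has a solution $f\in\mathcal S$ with $f'(0)=0$.
\item We have $c_2\coloneqq\frac12\mu_1''(\xi_0)=\xi_0\varphi_0(0)^2>0$.
\item The moments $M_j=\int_0^\infty(\tau-\xi_0)^j\varphi_0^2\dd\tau$ satisfy
$M_1=0$, $M_2=\Theta_0/2$ and $M_3=\varphi_0(0)^2/6$.
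\end{itemize}
Put
\[
  I_1=\int_0^\infty\tau(\varphi_0')^2\dd\tau,\qquad
  I_2=\int_0^\infty\tau(\tau-\xi_0)^2\varphi_0^2\dd\tau=M_3+\xi_0M_2 .
\]
Testing the equation for $\varphi_0$ against $\tau\varphi_0$ gives
$I_1+I_2=\xi_0\Theta_0+\varphi_0(0)^2/2$. Hence
\[
  c_1\coloneqq2(I_1-I_2)=\varphi_0(0)^2/3>0 .
\]

\subsection{A model on a cylinder}

\begin{lemma}\label{lem:model}
Let $R>0$, and let $p,r$ be real and smooth near $0$, with $p(0)=r(0)=1$. Let
$E$ be the lowest eigenvalue of the form
\[
  \iint\Bigl(r(y)\abs{(-\ii\partial_s-\Psi/R+\beta y)v}^2
  +p(y)\abs{\partial_yv}^2\Bigr)\dd s\dd y
\]
on the $H^1$ functions on $(\R/2\pi R\Z)\times(0,d)$ that vanish at $y=d$. Put
$M=p'(0)I_1+r'(0)I_2$. There are constants $C_0,C_1$ such that, for each
sufficiently small $d>0$,
\[
  E=\Theta_0\beta+M\beta^{1/2}
  +\frac{c_2}{R^2}\dist\bigl(\Psi-R\xi_0\beta^{1/2}-C_0,\Z\bigr)^2
  +C_1+\Oh(\beta^{-1/2})
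\]
as $\beta\to+\infty$, uniformly in $\Psi\in\R$.
\end{lemma}

\begin{proof}
Put $h=\beta^{-1/2}$ and $y=h\tau$. Expanding in Fourier series in $s$ gives
\[
  E=h^{-2}\min_{m\in\Z}\nu_1(h,\zeta_m),\qquad \zeta_m=h(\Psi-m)/R-\xi_0 .
\]
Here $\nu_j(h,\zeta)$ are the eigenvalues of
\[
  L=-\partial_\tau\,p(h\tau)\,\partial_\tau+r(h\tau)(\tau-\xi_0-\zeta)^2
\]
on $(0,d/h)$, with the Neumann condition at $0$ and the Dirichlet condition at
$d/h$. Below, $C$ denotes constants independent of $d$. By the min-max principle,
\begin{equation}\label{eq:minmax}
  \nu_j(h,\zeta)\ge(1-Cd)\,\mu_j(\xi_0+\zeta).
\end{equation}

Write the Taylor expansion of $L$ as $L_0+L_1+L_2+\dots$, where $L_j$ is
homogeneous of degree $j$ in $(h,\zeta)$ and has polynomial coefficients in
$\tau$. Solve successively
\[
  (L_0-\Theta_0)f_1=(e_1-L_1)\varphi_0,\qquad
  (L_0-\Theta_0)f_2=(e_1-L_1)f_1+(e_2-L_2)\varphi_0,
\]
with $f_j'(0)=0$ and $f_j\perp\varphi_0$, choosing $e_1,e_2\in\R$ so that the
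right-hand sides are orthogonal to $\varphi_0$. Then $e_j$ and $f_j$ are
homogeneous polynomials of degree $j$ in $(h,\zeta)$, the latter with
coefficients in $\mathcal S$. For $h=0$ this is the perturbation series of
$\mu_1(\xi_0+\zeta)=\Theta_0+c_2\zeta^2+\dots$. Computing
$e_1=\ip{L_1\varphi_0,\varphi_0}$ and completing the square in $e_2$, we
therefore have
\[
  e_1=Mh,\qquad e_2=c_2(\zeta-C_0h/R)^2+C_1h^2
\]
for some constants $C_0,C_1$.

Let $f=\eta(h\tau)(\varphi_0+f_1+f_2)$, where $\eta$ is a cut-off supported in
$[0,d)$ and equal to $1$ near $0$. For fixed $d$ the cut-off causes errors
$\Oh(h^\infty)$. So for small $\abs\zeta$ and $h<h_0(d)$, Taylor's formula gives
$\norm{(L-\Theta_0-e_1-e_2)f}\le C(h+\abs\zeta)^3\norm f$. By~\eqref{eq:minmax},
$\nu_2$ stays a fixed distance above $\Theta_0$ when $d$ and $\zeta$ are small.
The spectral theorem thus provides $\zeta_*>0$, independent of $d$, such that
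\begin{equation}\label{eq:nu}
  \abs{\nu_1(h,\zeta)-\Theta_0-Mh-e_2}\le C(h+\abs\zeta)^3
  \quad\text{for }\abs\zeta\le\zeta_*,\ h<h_0(d).
\end{equation}

After decreasing $\zeta_*$, this implies
$\nu_1\ge\Theta_0+Mh+\frac12c_2\zeta^2-Ch^2$ for $\abs\zeta\le\zeta_*$. If $d$ is
small enough, \eqref{eq:minmax} keeps $\nu_1$ a fixed distance above $\Theta_0$
for $\abs\zeta\ge\zeta_*$. On the other hand, some $m$ has
$\abs{\zeta_m}\le h/R$, and hence $\nu_1(h,\zeta_m)\le\Theta_0+Mh+Ch^2$. The
minimum of $\nu_1$ over $m$ is therefore attained where $\zeta_m=\Oh(h)$, and so
is that of $e_2$. By~\eqref{eq:nu},
\[
  h^2E=\Theta_0+Mh+\min_{m\in\Z}e_2(h,\zeta_m)+\Oh(h^3),
\]
which is the stated expansion.
\end{proof}

\end{document}
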